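\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\B}{\mathbb B}

\begin{document}

\title{Optimal ranges in the rainbow Cameron-Erd\H{o}s problem\\ for generalized Sidon sets of multidimensional grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g_r(A)$ count the $r$-colorings of $A\subseteq[n]^d$ with no rainbow solution to $\sum_{i=1}^hx_{1,i}=\cdots=\sum_{i=1}^hx_{k,i}$. Li and Wang proved that $g_r(A)\sim\binom r{kh-1}(kh-1)^{|A|}$ when $r$ is fixed and $A$ has density at least $1-1/\log n$. We find the optimal range of both parameters. The density threshold is the maximum density of an $(h,h-1)$-sum-free subset of the grid, which is $1/2$ for $d=1$ and $3/5$ for parallelograms in the plane. The number of colors may be as large as $\exp(cn^{d(1-1/h)})$, and throughout this range $[n]^d$ is the unique subset maximizing $g_r$. For fixed $r$ we also determine, for every size of $A$, the largest possible order of $\log(g_r(A)/(kh-1)^{|A|})$. In addition, we settle the problem of Li and Wang on nondegenerate parallelotopes. In place of hypergraph containers we use a shattering inequality, which reduces the count to the connectivity of a random subhypergraph.

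\medskip\noindent{\bf AMS Subject Classification (2020)}: 05A16, 11B30, 11B75

\smallskip\noindent{\bf Keywords}: rainbow Cameron-Erd\H{o}s problem, Sidon sets, sum-free sets, shattering, colorings
\end{abstract}

\section{Introduction}

Cameron and Erd\H{o}s~\cite{CE} asked how many sets of integers avoid a given arithmetic configuration, and Erd\H{o}s and Rothschild~\cite{Er74} asked which host structure has the most colorings avoiding a given color pattern. For rainbow patterns, such questions have been studied for triangles in graphs~\cite{BL,BBH}, for arithmetic progressions~\cite{LBW,LWZ} and for Schur triples~\cite{CJLWZ}. A recurring answer is that almost all admissible colorings use too few colors to contain the pattern. The usual route to it is the container method~\cite{BMS,ST}.

This paper concerns the generalized Sidon equations of Li and Wang~\cite{LW}. Fix integers $d\ge1$ and $k,h\ge2$, and write
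\[N=n^d,\qquad q=kh-1.\]
A {\it solution} to the {\it $B_{k,h}$-equation} is a set of $kh$ distinct points $x_{\ell,i}\in[n]^d$ with
\[\sum_{i=1}^hx_{1,i}=\sum_{i=1}^hx_{2,i}=\cdots=\sum_{i=1}^hx_{k,i}.\]
The $k$ sets $\{x_{\ell,1},\dots,x_{\ell,h}\}$ are its {\it groups}. A coloring of $A\subseteq[n]^d$ is {\it rainbow-free} if no solution in $A$ receives $kh$ different colors. For $r\ge kh$, let $g_r(A)$ be the number of rainbow-free colorings $A\to[r]$. Counting those with exactly $q$ colors gives
\begin{equation}\label{eq:lower}
g_r(A)\ge\binom rq\left(q^{|A|}-q(q-1)^{|A|}\right).
\end{equation}

Li and Wang~\cite[Theorem~1.1]{LW} proved that if $r$ is fixed and $|A|\ge N-N/\log n$, then \eqref{eq:lower} is asymptotically tight. They also proved that $[n]^d$ is the unique maximizer of $g_r$, confirming a conjecture of Lin, Wang and Zhou~\cite{LWZ}. To our knowledge this is the strongest previous result. We determine how far it extends.

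Call $B\subseteq\Z^d$ {\it $(h,h-1)$-sum-free} if $y_1+\cdots+y_h=x_1+\cdots+x_{h-1}$ never holds for elements of $B$, with repetitions allowed. Let $s(n)$ be the largest size of such a subset of $[n]^d$, and put
\[\sigma_{d,h}=\lim_{n\to\infty}s(n)/n^d .\]
We show in Section~\ref{sec:count} that the limit exists and is less than $1$. Our main result is the following.

\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there is $c=c(d,k,h,\varepsilon)>0$ such that the following hold when $n$ is large and $kh\le r\le\exp(cN^{1-1/h})$.
\begin{itemize}
\item[\rm(i)] Every $A\subseteq[n]^d$ with $|A|\ge(\sigma_{d,h}+\varepsilon)N$ satisfies
\[g_r(A)=\left(1+O(e^{-cN})\right)\binom rq q^{|A|},\]
and all but an $O(e^{-cN})$ proportion of its rainbow-free colorings use exactly $q$ colors.
\item[\rm(ii)] Every proper subset $A$ of $[n]^d$ satisfies $g_r(A)\le(1/q+o(1))\,g_r([n]^d)$.
\end{itemize}
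\end{theorem}

At most $\binom rqq^{|A|}$ colorings use at most $q$ colors. So the next theorem shows that both assertions in (i) fail outside the stated ranges.

\begin{theorem}\label{th:sharp}
For every $\varepsilon>0$ there is $C=C(d,k,h,\varepsilon)$ such that the following hold for large $n$.
\begin{itemize}
\item[\rm(i)] If $\varepsilon N\le a\le(\sigma_{d,h}-\varepsilon)N$, then some $A\subseteq[n]^d$ of size $a$ has $g_r(A)\ge(1-o(1))\frac rq\binom rqq^{a}$ for all $r\ge kh$.
\item[\rm(ii)] If $r\ge\exp(CN^{1-1/h})$, then some $A\subseteq[n]^d$ with $|A|\ge(1-\varepsilon)N$ has $g_r(A)\ge2^N\binom rqq^N$.
\end{itemize}
\end{theorem}

Below the threshold the formula fails, but we can say by how much at every size.

\begin{theorem}\label{th:all}
Fix $r\ge kh$.
\begin{itemize}
\item[\rm(i)] For all $n$ and $1\le a\le N$,
\[\max_{A\subseteq[n]^d,\ |A|=a}g_r(A)=q^a\exp\left(\Theta\left(\min\left\{a,\ (N/a)^{1/(h-1)}\right\}\right)\right).\]
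\item[\rm(ii)] Fix $\delta>0$, and let $|A|\ge\delta N$ and $\omega\ge1$. All but an $O(1/\omega)$ proportion of the rainbow-free colorings of $A$ use at most $q$ colors outside some set of fewer than $\omega$ points.
\end{itemize}
\end{theorem}

In particular, $g_r(A)=\Theta(q^{|A|})$ for every set of positive density, and $g_r(A)=q^{(1+o(1))|A|}$ whenever $|A|/N^{1/h}\to\infty$.

It remains to evaluate the threshold. Let $U_1,\dots,U_d$ be independent and uniform on $[0,1]$. For $h=2$ we are asking for the largest sum-free subset of the grid. After work of Elsholtz and Rackham~\cite{ER} and of Lepsveridze and Sun~\cite{LS}, Keevash and Lim~\cite{KL} proved that
\begin{equation}\label{eq:KL}
\sigma_{d,2}=\max_u\Pr(u\le U_1+\cdots+U_d<2u).
\end{equation}
For $d=1,2,3$ this equals $1/2$, $3/5$ and $(10+\sqrt{15})/20$. For general $h$, put
\[\beta_{d,h}=\Pr\left(\left|\frac{U_1+\cdots+U_d}d-\frac12\right|\le\frac1{4h-2}\right).\]

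\begin{theorem}\label{th:sigma}
We have $\sigma_{1,h}=1/2$. Moreover, there is an absolute constant $C$ such that for all $d\ge1$ and $h\ge2$,
\[\max\left\{\tfrac12,\ \beta_{d,h}\right\}\le\sigma_{d,h}\le\max\left\{\tfrac12,\ \beta_{d,h}+C\sqrt{(\log h)/h}\right\}.\]
\end{theorem}

\begin{remark}{\rm
(1) Theorems~\ref{th:main} and~\ref{th:sharp} identify the threshold as $\sigma_{d,h}$ for all parameters. In particular, it does not depend on $k$.

(2) Theorem~\ref{th:sigma} gives $\sigma_{d,h}=\max\{1/2,\beta_{d,h}\}+o(1)$ as $d+h\to\infty$. Let $\Phi$ be the standard normal distribution function and $\gamma_0=\frac43\Phi^{-1}(3/4)^2=0.606\ldots$. By the central limit theorem, as $h\to\infty$ the threshold is exactly $1/2$ for $d\le(\gamma_0-o(1))h^2$ and exceeds $1/2$ for $d\ge(\gamma_0+o(1))h^2$.

(3) We do not obtain a closed formula for $\sigma_{d,h}$ for every pair $(d,h)$; see Section~\ref{sec:concl}.}
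\end{remark}

Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:prelim} contains the additive lemmas and the shattering inequality, and Section~\ref{sec:stab} derives a stability criterion from the latter. The four theorems are proved in Section~\ref{sec:proof}. Section~\ref{sec:concl} treats cyclic groups and parallelotopes and states a conjecture.

\section{Proof sketch of Theorem~\ref{th:main}}\label{sec:sketch}

Let $\cH$ be the $(q+1)$-uniform hypergraph on $[n]^d$ whose edges are the solutions. For a vertex set $S$, let $\kappa(S)$ be the number of connected components of $\cH[S]$, isolated vertices included. Let $R$ contain each point of $A$ independently with probability $1/q$.

\begin{itemize}
\item[]{\bf Step 1. From colorings to connectivity.} A lemma of Sauer-Shelah type gives $g_r(A)\le q^{|A|}\,\mathbb E\binom rq^{\kappa(R)}$ (Corollary~\ref{co:comp}). This matches \eqref{eq:lower} if $R$ is connected with high enough probability.
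\item[]{\bf Step 2. Few components.} An energy argument gives $\kappa(S)=O(N^{1/h})$ for all $S$ (Corollary~\ref{co:kappa}). This determines the range of $r$.
\item[]{\bf Step 3. No small components.} Above density $\sigma_{d,h}$, every point lies in linearly many solutions that are otherwise disjoint (Lemma~\ref{le:link}). Li and Wang~\cite{LW} use such families at density $1-o(1)$. To reach the threshold, we show that a point in few solutions yields an $(h,h-1)$-sum-free set of nearly the same density as $A$.
\item[]{\bf Step 4. Conclusion.} Any two disjoint sets of linear size are joined by a solution (Lemma~\ref{le:cross}). Hence $R$ is disconnected with probability $e^{-\Omega(N)}$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural and $e(x)=e^{2\pi ix}$. Unless stated otherwise, constants may depend on $d,k,h$ and on the parameters fixed in the statement being proved. We use the Chernoff bound $\Pr(Z\le\mu/2)\le e^{-\mu/8}$ for a binomial variable $Z$ with mean $\mu$.

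\subsection{Counting solutions to the $B_{k,h}$-equation}\label{sec:count}

The first lemma is a two-set version of Ruzsa's argument~\cite{Ru} for equations in distinct variables.

\begin{lemma}\label{le:energy}
Let $\emptyset\ne T\subseteq S\subseteq[n]^d$. Suppose that no solution has $x_{\ell,1}\in S$ and $x_{\ell,2},\dots,x_{\ell,h}\in T$ for all $\ell$. Then $|T|^{h-1}|S|=O(N)$.
\end{lemma}

\begin{proof}
Write $t=|T|$ and $a=|S|$. Let $f(\theta)=\sum_{x\in T}e(x\cdot\theta)$ and $g(\theta)=\sum_{x\in S}e(x\cdot\theta)$. Integrating over $[0,1]^d$, put
\[I_j=\int|f|^{2j}|g|^2,\qquad J=\int|f|^{2h-2}.\]
Let $\rho(s)$ count the tuples in $S\times T^{h-1}$ with sum $s$, so that $\sum_s\rho(s)^2=I_{h-1}$. Among these tuples, let $\rho'(s)$ count those with a repeated entry, and $\rho_{i,x}(s)$ those with $i$th entry $x$.

No $k$ repetition-free tuples with sum $s$ are pairwise disjoint. So some set of fewer than $kh$ points meets all of them, and $\rho(s)\le\rho'(s)+kh^2\max_{i,x}\rho_{i,x}(s)$. We have $\sum_{x,s}\rho_{1,x}(s)^2=aJ$, and $\sum_{x,s}\rho_{i,x}(s)^2=tI_{h-2}$ for $i\ge2$. Splitting $\rho'$ according to the repeated pair of entries gives
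\[\sum_s\rho'(s)^2=O\left(\int|f(2\theta)|^2|f|^{2h-4}+\int|f(2\theta)|^2|f|^{2h-6}|g|^2\right)=O(J+t^2I_{h-3}),\]
by H\"older's inequality and $|f|\le t$. Here and below, terms arising from $I_{h-3}$ are absent when $h=2$. Thus
\[I_{h-1}=O(aJ+tI_{h-2}+t^2I_{h-3}).\]

Define $y>0$ by $I_{h-1}=a(yt)^{h-1}$. H\"older's inequality for the probability measure $|g|^2d\theta/a$ gives $I_j\le a(yt)^j$ for $0\le j\le h-1$. Hence
\begin{equation}\label{eq:y}
y^{h-1}=O\left(J/t^{h-1}+y^{h-2}+y^{h-3}\right).
\end{equation}
If $S=T$, then $J=I_{h-2}\le t^{h-1}y^{h-2}$, so $y=O(1)$ and $J=O(t^{h-1})$. The hypothesis for the pair $(T,S)$ implies it for $(T,T)$, so $J=O(t^{h-1})$ in all cases. Now \eqref{eq:y} gives $y=O(1)$ in all cases. Finally, by the Cauchy-Schwarz inequality, $(at^{h-1})^2\le h^dNI_{h-1}=O(Nat^{h-1})$.
\end{proof}

\begin{corollary}\label{co:kappa}
Every $S\subseteq[n]^d$ satisfies $\kappa(S)^{h-1}|S|=O(N)$. In particular, $\kappa(S)=O(N^{1/h})$.
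\end{corollary}

\begin{proof}
Let $T$ consist of one point from each component. No solution in $S$ contains two points of $T$, so Lemma~\ref{le:energy} applies. The second assertion follows from $\kappa(S)\le|S|$.
\end{proof}

\begin{lemma}\label{le:cross}
For every $\delta>0$ there are $C,c>0$ such that the following holds for large $n$. Let $1\le j\le cN$, and let $X,Y\subseteq[n]^d$ be disjoint with $|X|\ge Cj$ and $|Y|\ge\delta N$. Then there are $j$ pairwise disjoint $h$-sets with a common sum, each having one point in $X$ and $h-1$ points in $Y$.
\end{lemma}

\begin{proof}
Let $\rho(s)$ count the $(h-1)$-subsets of $Y$ with sum $s$. Then $\rho\le N^{h-2}$, $\sum_s\rho(s)=\binom{|Y|}{h-1}$, and $\rho$ is supported in $[hn]^d$. So for some constant $\gamma>0$, the set $P=\{s:\rho(s)\ge\gamma N^{h-2}\}$ has size at least $\gamma N$. The translates $x+P$ with $x\in X$ lie in $[hn]^d$. If $C\ge h^d/\gamma$, some $s$ belongs to $x_i+P$ for $j$ distinct points $x_i\in X$.

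For $h=2$, take the pairs $\{x_i,s-x_i\}$. For $h\ge3$, each point lies in at most $N^{h-3}$ of the $(h-1)$-sets with a given sum. So if $ch<\gamma$, we can greedily choose disjoint $(h-1)$-subsets of $Y$ with sums $s-x_1,\dots,s-x_j$.
\end{proof}

We next use Green's removal lemma~\cite[Theorem~1.5]{Gr}. It states that for every $m\ge3$ and $\eta>0$ there is $\gamma>0$ with the following property. If subsets $B_1,\dots,B_m$ of a finite abelian group $G$ have at most $\gamma|G|^{m-1}$ solutions to $b_1+\cdots+b_m=0$ with $b_i\in B_i$, then all these solutions can be destroyed by deleting at most $\eta|G|$ elements from each $B_i$.

Put $\underline\sigma=\liminf_{n} s(n)/n^d$.

\begin{lemma}\label{le:super}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $n$. Let $A\subseteq[n]^d$ and $v\in\{0,\dots,n\}^d$. If at most $\delta N^{2h-2}$ tuples in $A^{2h-1}$ satisfy
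\begin{equation}\label{eq:link}
v+x_1+\cdots+x_{h-1}=y_1+\cdots+y_h,
\end{equation}
then $|A|\le(\underline\sigma+\varepsilon)N$.
\end{lemma}

\begin{proof}
Let $B=A-v$, and let $F(w)$ count the tuples in $B^{2h-1}$ with $\sum_{i=1}^hy_i-\sum_{i=1}^{h-1}x_i=w$. Then $F(0)\le\delta N^{2h-2}$. Embed $B$ in $G=\Z_M^d$, where $M=4hn$, and let $\hat f(\xi)=|G|^{-1}\sum_{x\in B}e(-\xi\cdot x/M)$. For $\|w\|_\infty\le n$ there is no wrap-around, so
\[F(w)=|G|^{2h-2}\sum_{\xi\in G}\hat f(\xi)|\hat f(\xi)|^{2h-2}e(\xi\cdot w/M).\]
Since $\sum|\hat f|^2\le1$, at most $\delta^{-2}$ frequencies have $|\hat f(\xi)|\ge\delta$. By Dirichlet's theorem there is a positive integer $L$, bounded in terms of $\delta,d,h$, such that for each of them every coordinate of $L\xi/M$ is within $\delta/(4\pi dh)$ of an integer. Let $W=\{Lz:z\in\Z^d,\ \|z\|_\infty\le2h\}$. Treating the large and small Fourier coefficients separately, we obtain
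\[F(w)\le F(0)+(\delta+2\delta)|G|^{2h-2}\le4\delta|G|^{2h-2}\qquad(w\in W).\]
The size of $W$ does not depend on $\delta$. So for small enough $\delta$, applying the removal lemma once for each $w\in W$ gives $B'\subseteq B$ with $|B'|\ge|A|-\varepsilon N/2$ and
\begin{equation}\label{eq:robust}
y_1+\cdots+y_h-x_1-\cdots-x_{h-1}\notin W\qquad\text{for all }x_i,y_i\in B'.
\end{equation}

Cut $[n]^d-v$ along the coordinate hyperplanes. After discarding $O(Ln^{d-1})$ points, we have at most $2^d$ boxes. Up to sign changes of coordinates, each has the form $Q=[n_1]\times\cdots\times[n_d]$ with all $n_i$ divisible by $L$. In one of them $B'$ has density at least $|A|/N-\varepsilon$. Sign changes preserve $W$, so we may assume that this box is $Q$ itself.

Now fix $n$ and let $m\to\infty$. Define $\phi:[m]^d\to Q$ coordinatewise: $\phi(x)(i)$ is the integer congruent to $x(i)$ modulo $L$ in the interval $(jL,(j+1)L]$, $j\in\Z$, that contains $x(i)n_i/m$. Every point of $Q$ has $(1+o(1))m^d/|Q|$ preimages. If $y_1+\cdots+y_h=x_1+\cdots+x_{h-1}$ in $[m]^d$, then each coordinate of $\sum\phi(y_i)-\sum\phi(x_i)$ is a multiple of $L$ of absolute value less than $2hL$. By \eqref{eq:robust}, the set $\phi^{-1}(B')$ is therefore $(h,h-1)$-sum-free. Hence $\underline\sigma\ge|A|/N-\varepsilon$.
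\end{proof}

Taking $v=0$ and $A$ a largest $(h,h-1)$-sum-free set shows that the limit $\sigma_{d,h}$ exists. An $(h,h-1)$-sum-free set contains no triple with $x+y=z$, since we could add the same $h-2$ elements to both sides. The grid contains $\binom n2^d$ such triples and each point lies in at most $3N$ of them, so $\sigma_{d,h}<1$.

For $v\in A$, let $\nu_A(v)$ be the largest number of solutions in $A$ that contain $v$ and are otherwise pairwise disjoint. Removing $v$ from the members of such a family leaves disjoint $q$-sets, which we call the {\it petals} of $v$.

\begin{lemma}\label{le:link}
For every $\varepsilon>0$ there is $c>0$ such that, for large $n$, if $|A|\ge(\sigma_{d,h}+\varepsilon)N$, then $\nu_A(v)\ge cN$ for every $v\in A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:super}, more than $\delta N^{2h-2}$ tuples satisfy \eqref{eq:link}, for some constant $\delta>0$. Call $s$ {\it popular} if at least $\delta N^{h-1}/2$ tuples in $A^h$ have sum $s$. No $s$ is the sum of more than $N^{h-1}$ tuples. Hence at least $\delta N^{h-1}/2$ tuples in $A^{h-1}$ make $v+x_1+\cdots+x_{h-1}$ popular.

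Given a set $Z$, at most $(h|Z|+h^2)N^{h-2}$ tuples in $A^{h-1}$ meet $Z$ or repeat an entry. The same bound holds for tuples in $A^h$ with a prescribed sum. So while at most $\delta N/(4h)$ points have been used, we can choose a group containing $v$ with a popular sum, and then $k-1$ further groups with that sum, using only new points apart from $v$.
\end{proof}

\subsection{A shattering inequality}

Let $V$ be a finite set, let $r\ge q\ge2$, and let $\cF\subseteq[r]^V$. For $S\subseteq V$ and $L:S\to\binom{[r]}q$, we say that $\cF$ {\it shatters} $(S,L)$ if every choice of colors $\chi(x)\in L(x)$, $x\in S$, extends to a member of $\cF$.

List versions of the Sauer-Shelah lemma for this notion are due to Daniely, Schapira and Shahaf~\cite{DSS} and to Charikar and Pabbaraju~\cite{CP}. We need a form which, like that of Pajor~\cite{Pa} for two colors, sums over the shattered objects. The proof is the standard induction.

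\begin{lemma}\label{le:shatter}
We have $|\cF|\le\sum(q-1)^{|V|-|S|}$, where the sum is over all pairs $(S,L)$ shattered by $\cF$.
\end{lemma}

\begin{proof}
The case $V=\emptyset$ is trivial. Otherwise fix $v\in V$, and let $\cF'$ be the set of restrictions of members of $\cF$ to $V\setminus\{v\}$. For $C\in\binom{[r]}q$, let $\cF_C$ consist of those members of $\cF'$ that every color of $C$ at $v$ extends to a member of $\cF$. Since $t\le q-1+\binom tq$ for every integer $t\ge0$,
\[|\cF|\le(q-1)|\cF'|+\sum_C|\cF_C|.\]
A pair shattered by $\cF'$ is shattered by $\cF$. A pair shattered by $\cF_C$ becomes a pair shattered by $\cF$ when we add $v$ with list $C$. All these pairs are distinct, so the induction hypothesis completes the proof.
\end{proof}

The notions of a rainbow-free coloring, $g_r$, $\kappa$ and petals make sense in any $(q+1)$-uniform hypergraph.

\begin{corollary}\label{co:comp}
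Let $\cF$ be a family of rainbow-free $r$-colorings of a $(q+1)$-uniform hypergraph on $V$. If $\cF$ shatters $(S,L)$, then $L$ is constant on each component of $S$. Consequently, if $R$ contains each vertex independently with probability $1/q$, then
\[|\cF|\le q^{|V|}\;\mathbb E\left[\binom rq^{\kappa(R)}\mathbf 1\{\cF\text{ shatters }(R,L)\text{ for some }L\}\right].\]
\end{corollary}

\begin{proof}
By Hall's theorem, $q+1$ lists of size $q$ have distinct representatives unless they are all equal. So $L$ is constant on every edge inside $S$, and at most $\binom rq^{\kappa(S)}$ functions $L$ are possible. Now apply Lemma~\ref{le:shatter}, noting that $(q-1)^{|V|-|S|}=q^{|V|}\Pr(R=S)$.
\end{proof}

\section{Stability analysis}\label{sec:stab}

The first lemma gives conditions under which almost all rainbow-free colorings use only $q$ colors.

\begin{lemma}\label{le:stab}
Consider a $(q+1)$-uniform hypergraph on $V$ with $\kappa(S)\le K$ for all $S\subseteq V$. Then $g_r(V)\le q^{|V|}r^{qK}$. Suppose in addition that
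\begin{itemize}
\item[\rm(a)] every vertex has at least $\nu$ petals, and
\item[\rm(b)] whenever $X,Y\subseteq V$ are disjoint and have size at least $\nu/(2q^q)$, some edge inside $X\cup Y$ meets both.
\end{itemize}
Then
\[g_r(V)\le q^{|V|}\left(\binom rq+|V|\,r^{qK}e^{-\nu/(8q^q)}\right).\]
\end{lemma}

\begin{proof}
The first bound is immediate from Corollary~\ref{co:comp}. The petals of a vertex lie in $R$ independently, each with probability $q^{-q}$. So except with probability $|V|e^{-\nu/(8q^q)}$, every vertex has at least $\nu/(2q^q)$ petals in $R$. In that event every component of $R$ has at least $\nu/(2q^q)$ vertices, and (b) gives $\kappa(R)\le1$. Apply Corollary~\ref{co:comp} again.
\end{proof}

Below the threshold, condition (a) may fail. The next lemma shows that at any positive density only few points have few petals.

\begin{lemma}\label{le:few}
Fix $\delta,\gamma>0$. If $|A|\ge\delta N$, then $\sum_{v\in A}e^{-\gamma\nu_A(v)}=O(1)$.
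\end{lemma}

\begin{proof}
We may assume that $n$ is large. It suffices to show that for each integer $1\le t\le\log^2N$, only $O(t)$ points have $\nu_A(v)<t$. Suppose that $X$ is a set of $Ct$ such points, where $C$ is a large integer constant. Apply Lemma~\ref{le:cross} $t|X|$ times with $j=kt$, each time letting $Y$ be the set of unused points of $A\setminus X$. This is possible because only $o(N)$ points are used in total.

Some $v\in X$ appears in $t$ of the resulting families of $h$-sets. From each of these $t$ families, select the set containing $v$ and $k-1$ other sets whose points in $X$ have not been selected before. This gives $t$ solutions that meet only in $v$, a contradiction.
\end{proof}

\section{Completing the proofs}\label{sec:proof}

\subsection{Counting and typical structures}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Apply Lemma~\ref{le:stab} to $\cH[A]$. Corollary~\ref{co:kappa} allows $K=O(N^{1/h})$. Lemma~\ref{le:link} gives (a) with $\nu=c_1N$ for a constant $c_1>0$, and Lemma~\ref{le:cross} with $j=k$ gives (b). Also $r^{qK}\le e^{C_1cN}$, where $C_1$ depends only on $d,k,h$. For small enough $c$ we obtain
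\[g_r(A)\le\left(1+e^{-cN}\right)\binom rqq^{|A|}.\]
The right side of \eqref{eq:lower} is $(1-O(e^{-cN}))\binom rqq^{|A|}$, and it is a lower bound for the number of colorings with exactly $q$ colors. Both assertions follow.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:all}(i)]
Let $|A|=a$ and $\psi=\min\{a,(N/a)^{1/(h-1)}\}$, so that $\psi\ge1$. We have $|R|\ge a/(2q)$ except with probability $e^{-a/(8q)}$. Corollaries~\ref{co:kappa} and~\ref{co:comp} therefore give
\begin{equation}\label{eq:two}
g_r(A)/q^a\le\exp\left(O\big((N/a)^{1/(h-1)}\big)\right)+\exp\left(O(N^{1/h})-a/(8q)\right).
\end{equation}
If $a\ge CN^{1/h}$ for a large constant $C$, then the second term is at most $1$ and $\psi=(N/a)^{1/(h-1)}$. Otherwise $a=O(\psi)$, and the bound $g_r(A)\le r^a$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(ii)]
We may assume that $n$ is large and $\omega\le N$. Let $\cF$ consist of the rainbow-free colorings in which, for every set of $q$ colors, at least $\omega$ points receive other colors.

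Call $S\subseteq A$ {\it large} if $|S|\ge|A|/(2q)$. By Corollary~\ref{co:kappa}, a large $S$ has $O(1)$ components, so its largest component $S^*$ has linear size. By Lemma~\ref{le:cross}, $|S\setminus S^*|<C_0$ for a constant $C_0$.

Along with $R$, choose independently a uniformly random map $f:A\to[q]$. Fix $\nu_A(v)$ petals for each $v\in A$. Call $v$ {\it anchored} if at least $C_0$ of its petals lie in $R$ and are mapped bijectively onto $[q]$ by $f$. The petals have this property independently, each with probability $q!/q^{2q}$. So $v$ is unanchored with probability $O(e^{-\gamma\nu_A(v)})$ for a constant $\gamma>0$. By Lemma~\ref{le:few}, the expected number of unanchored points is $O(1)$.

Suppose that $R$ is large and $\cF$ shatters $(R,L)$. Then $L$ has a constant value $\{\alpha_1,\dots,\alpha_q\}$ on $R^*$, and some $\chi\in\cF$ has $\chi(x)=\alpha_{f(x)}$ for all $x\in R^*$. Every anchored point has a petal in $R^*$ showing all of these $q$ colors, so the point itself receives one of them. Hence at least $\omega$ points are unanchored. By Markov's inequality, this has probability $O(1/\omega)$.

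Since large sets have $O(1)$ components, Corollary~\ref{co:comp} gives $|\cF|/q^{|A|}\le O(1/\omega)+e^{-\Omega(N)}$. Here the sets that are not large are handled as in \eqref{eq:two}. As $g_r(A)\ge q^{|A|}$, the result follows.
\end{proof}

\subsection{Extremal structure}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $\varepsilon_0=(1-\sigma_{d,h})/2$, and take $c$ small enough that part (i) also holds for $\varepsilon_0$. If $(1-\varepsilon_0)N\le|A|\le N-1$, then part (i) gives $g_r(A)\le(1/q+o(1))g_r([n]^d)$. If $|A|<(1-\varepsilon_0)N$, then the first bound of Lemma~\ref{le:stab} gives $g_r(A)\le q^{(1-\varepsilon_0)N}e^{C_1cN}$. This is $o(q^N)$ for small $c$.
\end{proof}

\subsection{Sharpness}

The following lemma adapts the classical power-sum construction of $B_h$-sets.

\begin{lemma}\label{le:constr}
There is $c>0$ such that the following holds. If $p>h$ is prime, $p\le a$ and $p^{h-1}a\le cN$, then there are sets $E\subseteq A\subseteq[n]^d$ with $|E|=p$ and $|A|=a$ such that any two disjoint $h$-subsets of $A$ with equal sums both avoid $E$.
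\end{lemma}

\begin{proof}
Let $b=\lceil a^{1/d}\rceil$ and $M=\lceil(hp)^{(h-1)/d}\rceil$. For small $c$ we have $bM\le n/(4h^2)$. For $x\in\Z_p$, let $x_i\in\{0,\dots,p-1\}$ be the residue of $x^i$. Let $P(x)$ be the vector of the $d$ base-$M$ digits of $\sum_{i=1}^{h-1}x_i(hp)^{i-1}$, and let $Q(x)$ be the vector of the $d$ base-$b$ digits of $x_h$. Put
\[E=\{(n,\dots,n)-2hbP(x)-Q(x):x\in\Z_p\}.\]
These $p$ points are distinct, and their coordinates lie in $(n-n/(2h),n]$. Form $A$ by adding any $a-p$ points of $[b]^d$.

If an $h$-subset of $A$ has $j$ points in $E$, then each coordinate of its sum differs from $jn$ by less than $n/2$. So two disjoint $h$-sets with equal sums have the same number $j$ of points in $E$. Suppose that $j\ge1$, and let $X,X'\subseteq\Z_p$ index these points.

The vectors $Q(x)$ and the points of $[b]^d$ contribute less than $hb$ in absolute value to each coordinate of the difference of the two sums. Hence $\sum_{x\in X}P(x)=\sum_{x\in X'}P(x)$. A sum of at most $h$ residues is less than $hp$, so the first $h-1$ power sums of $X$ and $X'$ agree in $\Z_p$. If $j=h$, then also $\sum_XQ(x)=\sum_{X'}Q(x)$, so the $h$th power sums agree. Newton's identities now give $X=X'$, contradicting disjointness.
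\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:all}(i)]
Every set of size $a$ has $g_r(A)\ge rq^{a-1}$, which suffices when $\psi$ is bounded. For large $\psi$, Bertrand's postulate gives a prime $p=\Theta(\psi)$ to which Lemma~\ref{le:constr} applies. The points of $E$ lie in no solution in $A$, so $g_r(A)\ge r^pq^{a-p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(i) Take an $(h,h-1)$-sum-free set $B\subseteq[n-1]^d$ of size $a-1$. Let $v=(1,\dots,1)$ and $A=\{v\}\cup(v+B)$. Then $v$ lies in no solution in $A$, so $g_r(A)=r\,g_r(v+B)$. Now apply \eqref{eq:lower}.

(ii) We may assume that $\varepsilon<1$. Let $m=\lfloor\varepsilon n/h\rfloor$. Lemma~\ref{le:constr}, applied to $[m]^d$ with $a=p$, gives a set $E\subseteq[m]^d$ of size $\Omega(N^{1/h})$ containing no solution. Let $A=E\cup([n]^d\setminus[hm]^d)$. Color $E$ arbitrarily and give all other points color $1$.

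A rainbow solution has at most one point outside $E$, so one of its groups lies in $E$. The common sum then lies in $[hm]^d$, which forces the whole solution into $E$. This is impossible. Hence $g_r(A)\ge r^{|E|}\ge r^q(2q)^N$ when $C$ is large.
\end{proof}

\subsection{The value of the threshold}

In this subsection all implied constants are absolute. Let $U=(U_1,\dots,U_d)$ and $m=(\frac12,\dots,\frac12)$, and put $G(t)=\Pr(|d^{-1}\sum_iU_i-\frac12|\le t)$. Every nonzero linear form in $U-m$ has a symmetric unimodal density. In particular, $G$ is concave on $[0,\infty)$ and strictly increasing on $[0,1/2]$. We use two known facts.

\begin{itemize}
\item[(F1)] By Proschan's peakedness theorem~\cite{Pr}, $\Pr(|\langle w,U-m\rangle|\le t\|w\|_1)\le G(t)$ for all $w\ne0$ and $t\ge0$.
\item[(F2)] By concentration of measure on the cube~\cite[Chapter~2]{Le}, two subsets of $[0,1]^d$ of measure at least $\eta$, where $0<\eta\le1/2$, contain points at Euclidean distance $O(\sqrt{\log(1/\eta)})$.
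\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:sigma}]
The points with odd first coordinate form an $(h,h-1)$-sum-free set. So does the slab $\{x:(h-1)u<\sum_ix(i)<hu\}$, which for $u=dn/(2h-1)$ has density $\beta_{d,h}+o(1)$. This proves the lower bound. Since $(h,h-1)$-sum-free sets are sum-free, $\sigma_{1,h}\le\sigma_{1,2}=1/2$.

For the upper bound we may assume that $h$ is large and $\sigma_{d,h}>1/2$. Let $n$ be large in terms of $d$ and $h$, and let $B\subseteq[n]^d$ be $(h,h-1)$-sum-free of maximum density $\alpha$. Since $2|B|>(n+h)^d$, the set $B-B$ contains every integer vector of sup norm at most $h$.

Let $X=\frac1n(B-(0,1)^d)$, an open subset of $[0,1]^d$ of measure $\alpha$, and let $D=X-X$. Write $jD$ for the $j$-fold sumset of $D$, and $\B(\rho)$ for the closed Euclidean ball of radius $\rho$ about $0$. Then
\begin{equation}\label{eq:cont}
0\notin X+(h-2)D .
\end{equation}
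Otherwise a sum of $h-1$ points of $B$ would differ from a sum of $h-2$ points of $B$ by a vector of sup norm at most $h$. This vector lies in $B-B$, contradicting the choice of $B$.

\begin{claim}\label{cl:ball}
$\B(1)\subseteq C_1D$ for an absolute integer constant $C_1$.
\end{claim}

\begin{proof}
Let $p$ be the density of a sum of three independent uniform variables on $[0,1]$. Let $F(x)=\prod_i\sqrt{p(x(i))}$, and let $\mu$ be the probability measure with density $F^2$. The function $\sqrt p$ is Lipschitz with compact support, and $\int\sqrt p\,(\sqrt p)'=0$. So the partial derivatives of $F$ are orthogonal in $L^2$, and $\|F(\cdot+w)-F\|_2=O(\|w\|_2)$.

The set $Y=X+X+X$ has $\mu(Y)\ge1/8$. Hence there is an absolute constant $c>0$ such that for $\|w\|_2\le c$, each of the translates $Y+iw$ with $0\le i\le8$ has $\mu$-measure greater than $1/9$. Two of them meet, so $iw\in3D$ for some $i\in[8]$. Fix a multiple $M\ge1/c$ of $8!$. For $z\in\B(1)$, taking $w=z/M$ gives $z\in(3M/i)D\subseteq(3M)D$.
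\end{proof}

\begin{claim}\label{cl:center}
$m\in X+D+\B(O(1))$.
\end{claim}

\begin{proof}
By (F2), the points of the cube within distance $O(1)$ of $X$ have measure greater than $3/4$. The vectors $U$, $U'=U+m \bmod 1$ and $U''=2U\bmod 1$ are each uniform on the cube, and $U+U'-U''=m$ almost surely. With positive probability all three lie within distance $O(1)$ of $X$.
\end{proof}

Define $\tau\in(0,1/2)$ by $G(\tau)=\alpha-2/h$, and let $j=\lceil1/(4\tau)\rceil$.

\begin{claim}\label{cl:greedy}
$m\in jD+\B(O(\sqrt{j\log h}))$.
\end{claim}

\begin{proof}
Given $w\ne0$, choose $a<b$ so that $X\cap\{\langle w,x\rangle\le a\}$ and $X\cap\{\langle w,x\rangle\ge b\}$ both have measure $1/h$. Then $\Pr(a<\langle w,U\rangle<b)\ge G(\tau)$. Symmetric unimodality and (F1) give $b-a\ge2\tau\|w\|_1$.

Put $z=m/j$, so that $\|z\|_\infty\le2\tau$. Applying (F2) to the two sets above, we find $v(w)\in D$ with
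\[\langle w,v(w)\rangle\ge2\tau\|w\|_1\ge\langle w,z\rangle,\qquad\|v(w)\|_2\le\Lambda=O(\sqrt{\log h}).\]
Taking $w=z$ shows that $\|z\|_2\le\Lambda$.

We finish with the greedy argument familiar from the approximate Carath\'eodory theorem. Set $v(0)=0$, $w_0=0$ and $w_i=w_{i-1}+z-v(w_{i-1})$. Then $\|w_i\|_2^2\le\|w_{i-1}\|_2^2+4\Lambda^2$. So $\|w_j\|_2\le2\Lambda\sqrt j$, while $m-w_j\in jD$.
\end{proof}

Since $D=-D$, the three claims give $0\in X+j'D$ for an integer $j'\le j+O(\sqrt{j\log h})$. As $0\in D$, \eqref{eq:cont} forces $j'>h-2$, and so $j\ge h-O(\sqrt{h\log h})$. Therefore $\tau\le(1+\theta)/(4h-2)$ with $0\le\theta=O(\sqrt{(\log h)/h})$. By concavity,
\[\alpha-2/h=G(\tau)\le(1+\theta)\,G\left(\tfrac1{4h-2}\right)\le\beta_{d,h}+\theta .\]
Letting $n\to\infty$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We close with three remarks on related problems from~\cite{LW}, and a conjecture.

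\medskip\noindent{\bf Cyclic groups.} Theorem~\ref{th:main} holds in $\Z_n^d$, with $\sigma_{d,h}$ replaced by the maximum density of an $(h,h-1)$-sum-free subset of $\Z_n^d$, which is at most $1/2$. Indeed, reducing modulo $n$ only adds edges, so Corollary~\ref{co:kappa} and condition (b) persist. The analogue of Lemma~\ref{le:super} is the removal lemma applied to $A-v$. The proof of Lemma~\ref{le:link} then works with $h^2$ replaced by $2^dh^2$. Adding $0$ to an $(h,h-1)$-sum-free set shows that this threshold is also optimal.

\medskip\noindent{\bf Parallelotopes.} A {\it nondegenerate $t$-parallelotope} is a set $\{v+\sum_{i\in I}w_i:I\subseteq[t]\}$ with $w_1,\dots,w_t$ linearly independent. Li and Wang~\cite[Section~6]{LW} treated $t=2$ and left $t>2$ open. Lemma~\ref{le:stab} handles every $t$.

\begin{theorem}
Fix $2\le t\le d$ and $r\ge2^t$, and put $q=2^t-1$. There is $c>0$ such that, for large $n$, every $A\subseteq[n]^d$ with $|A|\ge(1-c)N$ has $(1+O(e^{-cN}))\binom rqq^{|A|}$ $r$-colorings with no rainbow nondegenerate $t$-parallelotope. Almost all of them use exactly $q$ colors, and $[n]^d$ is the unique subset with the most such colorings.
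\end{theorem}

\begin{proof}
By Erd\H{o}s's box theorem~\cite{Er64} and averaging, for large $n$ any set of positive density in $[n]^d$ contains the vertices of an axis-parallel box spanning any prescribed coordinate directions. A set with one point from each component contains no edge, so we may take $K=o(N)$ in Lemma~\ref{le:stab}.

For (a), fix $v$. Choose $w_1,\dots,w_t$ with all coordinates of absolute value at most $n/(2t)$, each signed to point from $v$ towards the farther face of the grid. There are $\Omega(N^t)$ linearly independent choices, and any other point is a vertex for at most $2^tN^{t-1}$ of them. So $v$ has $\Omega(N)$ petals in $[n]^d$, and at least half of them lie in $A$ if $c$ is small.

For (b), let $X$ and $Y$ be disjoint sets of linear size. By averaging, $X\cap(Y-w)$ has linear size for some $w$, and $w(i)\ne0$ for some $i$. This set contains a $(t-1)$-dimensional box in directions other than $i$. The box and its translate by $w$ form the required edge.

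The conclusions now follow as in the proof of Theorem~\ref{th:main}.
\end{proof}

\noindent{\bf Groups of unequal sizes.} It is suggested in~\cite[Section~6]{LW} that the counting formula might remain valid when the groups have different sizes. This fails for $x=y_1+y_2+y_3$ in $[n]$ when $r\ge10$. Every solution has two of the $y_i$ at most $n/2$. So we may give all integers up to $n/2$ one color and color the rest freely. This yields at least $r^{n/2}$ colorings, far more than $\binom r33^n$.

\medskip\noindent{\bf The threshold constant.} We conjecture that for all $d$ and $h$,
\[\sigma_{d,h}=\max\left\{\tfrac12,\ \max_u\Pr\big((h-1)u<U_1+\cdots+U_d<hu\big)\right\}.\]
This holds for $h=2$ by \eqref{eq:KL}. By Theorem~\ref{th:sigma} it holds for $d=1$, and for large $h$ when $d\le0.6h^2$. In the remaining cases we have proved it only up to an error that tends to $0$ as $d+h\to\infty$.

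\end{document}
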